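\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,text={160true mm,230true mm},centering]{geometry}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\htop}{h_{\rm top}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title{A short proof of the semicontinuity of the number of ergodic measures of maximal entropy for $C^r$ surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buzzi, Luo and Yang proved that the number of ergodic measures of maximal entropy is upper semicontinuous at every $C^r$ surface diffeomorphism $f$ with $\htop(f)>\lambda_{\min}(f)/r$. We give a short proof of this theorem and of their three companion theorems, for all $1<r\le\infty$.

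Like them, we start from Burguet's convergence of Lyapunov exponents and from the uniqueness of the measure of maximal entropy in a homoclinic class. We get from the first to the second by one estimate on the image of a curve, summed along a periodic orbit. This step needs no entropy counting, no Sard lemma, and no Pesin blocks or charts.
\end{abstract}

\tableofcontents

\section{Introduction}

The topological entropy $\htop(f)$ of a diffeomorphism $f$ of a compact manifold is the supremum of the entropies $h_\mu(f)$ of its ergodic measures. An invariant measure with $h_\mu(f)=\htop(f)$ is a \emph{measure of maximal entropy} (MME). We write $N_f$ for the number of ergodic MMEs.

Throughout, $M$ is a closed surface and $r\in(1,\infty]$. When $r$ is not an integer, $C^r$ has its usual H\"older meaning. Put
$$\lambda^u(f):=\lim_{q\to\infty}\frac1q\log\sup_{x\in M}\|D_xf^q\|,\qquad \lambda_{\min}(f):=\min\{\lambda^u(f),\lambda^u(f^{-1})\}.$$

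\begin{Definition}
A $C^r$ diffeomorphism $f$ of $M$ has \emph{large entropy} if $\htop(f)>\lambda_{\min}(f)/r$, where the right side is read as $0$ for $r=\infty$.
\end{Definition}

For such $f$, the inequality $N_f\ge1$ is due to Newhouse \cite{New89} when $r=\infty$ and to Burguet \cite{Bur24} when $r<\infty$. Buzzi, Crovisier and Sarig \cite{BCS22} showed that $N_f<\infty$. They also proved upper semicontinuity of $N_f$ for $r=\infty$ and left the case of finite $r$ open \cite[Remark 1.9]{BCS22}. It was settled by Buzzi, Luo and Yang \cite{BLY24}. The purpose of this paper is to give a simpler proof of their result.

\subsection{Main results}

Theorems A--D are those of \cite{BLY24}, with the same lettering. In all four, $f$ is a $C^r$ diffeomorphism of $M$ with large entropy. In the last three, $f_n\to f$ in the $C^r$ topology.

\begin{theoremalph}\label{Thm:A}
Every $g$ which is $C^r$-close enough to $f$ satisfies $1\le N_g\le N_f<\infty$.
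\end{theoremalph}

The next two theorems describe the case where the number does not drop.

\begin{theoremalph}\label{Thm:B}
One has $N_{f_n}=N_f$ for all large $n$ if and only if each ergodic MME of $f$ is the limit of a sequence $(\mu_n)$ in which $\mu_n$ is an ergodic MME of $f_n$.
\end{theoremalph}

\begin{theoremalph}\label{Thm:C}
Suppose that $N_{f_n}=N_f$ for all $n$. If $\mu_n$ is ergodic for $f_n$ and $h_{\mu_n}(f_n)\to\htop(f)$, then every accumulation point of $(\mu_n)$ is an ergodic MME of $f$.
\end{theoremalph}

The fourth concerns the homoclinic relation, which is recalled in Section~\ref{Sec:homoclinic}.

\begin{theoremalph}\label{Thm:D}
Suppose that $\mu_n$ is ergodic for $f_n$, that $\mu_n\to\mu$ and that $h_{\mu_n}(f_n)\to\htop(f)$. Then $\mu$ is an MME of $f$ and has finitely many ergodic components, all hyperbolic. If a hyperbolic periodic orbit $O$ is homoclinically related to one of them, then its continuation $O_n$ for $f_n$ is homoclinically related to $\mu_n$ for all large $n$.
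\end{theoremalph}

We derive them from a reduction theorem in which entropy does not appear. An invariant measure, ergodic or not, is of \emph{saddle type} if its Lyapunov exponents satisfy $\lambda^-(x)<0<\lambda^+(x)$ almost everywhere. Let $\lambda^+(\mu,f):=\int\lambda^+(x)\dd\mu(x)$.

\begin{Definition}\label{Def:exp}
Let $f_n\to f$ in the $C^1$ topology. We say that $\mu_n\to\mu$ \emph{with exponents} if each $\mu_n$ is ergodic and of saddle type for $f_n$, if $\mu$ is invariant and of saddle type for $f$, and if
$$\mu_n\to\mu,\qquad \lambda^+(\mu_n,f_n)\to\lambda^+(\mu,f).$$
\end{Definition}

\begin{theoremalph}\label{Thm:E}
Let $1<r<\infty$ and let $f_n,f$ be $C^r$ diffeomorphisms of $M$ such that $(f_n)$ is $C^r$-bounded and converges to $f$ in the $C^1$ topology. Suppose that $\mu_n\to\mu$ and $\nu_n\to\nu$ with exponents. If $\mu$ and $\nu$ are not mutually singular, then $\mu_n$ and $\nu_n$ are homoclinically related for all large $n$.
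\end{theoremalph}

\begin{Remark}
Besides classical facts, we quote two theorems: Burguet's theorem, which gives convergence of exponents near maximal entropy, and the uniqueness of the MME in a homoclinic class from \cite{BCS22}. Both are also quoted in \cite{BLY24}. Theorem~\ref{Thm:E} replaces the argument of that paper, and we use none of its lemmas. We do not use the finiteness theorem of \cite{BCS22} either: we obtain $N_f<\infty$ along the way.
\end{Remark}

\subsection{Outline of the proof}

By Katok's theorem, it is enough to prove Theorem~\ref{Thm:E} for measures carried by periodic saddles. There are then three steps.
\begin{enumerate}
\item Let $g$ be a diffeomorphism and let $s(x)$ be the size, capped at a constant $\rho$, of a flat piece of unstable manifold through a saddle $x$. The chain rule gives
$$s(gx)\ge\min\{\rho,e^{\varphi(x)}s(x)\},$$
where $\varphi$ is an explicit linear combination of $\log\|Dg\|$, $\log\|Dg|_{E^u}\|$ and a constant.
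\item The increments of $\log s$ add up to zero along a periodic orbit. So the sum of $\varphi$ over the points whose image misses the cap is at most zero. If $g=f_n^q$ with $q$ large and the exponents converge, this forces most of the orbit to reach the cap.
\item The long curves so obtained converge to curves tangent to $E^u(x)$ at most points $x$ of the limit measure. The same holds for $E^s(x)$. At a point which is typical for both $\mu$ and $\nu$, the two limit curves cross transversally, and this crossing persists.
\end{enumerate}

We know of two earlier routes to homoclinic relations of this kind. That of \cite{BCS22,BLY24} is topological. In \cite{BLY24}, an entropy count on unstable manifolds, based on the Ledrappier--Young formula and on Burguet's reparametrization lemma, makes invariant manifolds leave small $su$-quadrilaterals. A dynamical Sard lemma then gives transversality, with a different argument for each of the two directions.

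The second route goes through uniform Pesin blocks and is closer to ours. Buzzi, Crovisier and Sarig \cite{BCS25} showed, for a fixed diffeomorphism, that the continuity of exponents \cite{BCS22b} makes measures of high entropy charge a common block. Burguet, Luo and Yang \cite{BuLY25} obtained a perturbative version for $C^\infty$ surface diffeomorphisms from Yomdin theory. Liao, Tao, Tong and Yang \cite[Section 2]{LTTY26} constructed weighted Pesin blocks, with their charts and unstable manifolds, and made them uniform when exponents converge. Burguet, Liao and Tong \cite{BLT26} use weighted blocks to capture homoclinic classes and to prove upper semicontinuity of $N_f$ for $C^\infty$ diffeomorphisms with an entropy gap, in any dimension. See also \cite[Lemma 5.2]{LT26}.

Thus the principle that convergence of exponents yields homoclinic relations is due to these authors, and what we contribute to Theorem~\ref{Thm:E} is its proof. The route through blocks has to construct the blocks, estimate their measure, and apply an invariant manifold theorem that is uniform in the point and in the map. Here Lemmas~\ref{Lem:step} and~\ref{Lem:sum} and one passage to the limit replace all three. We never estimate an angle or a tempered constant, because the two directions are treated separately and are compared only at one point of the limit system. Pesin theory enters only through the results quoted in Sections~\ref{Sec:NUH} and~\ref{Sec:quoted}.

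The two lemmas have ancestors too. Our flat curves are a $C^{1+\alpha}$ form of Burguet's bounded curves, and Lemma~\ref{Lem:step} is the elementary case of the reparametrization lemmas of \cite{Yom87,Bur24,LuY25} in which only the central piece is kept. The summation in Lemma~\ref{Lem:sum} is a finite form of the maximal ergodic theorem \cite{Gar65}, a relative of Pliss's lemma. Such inequalities were used to find hyperbolic times in \cite{Bur24}, and stable manifolds of uniform size in \cite{CP18}.

\subsection{Outline of the paper}

Section~\ref{Sec:NUH} collects classical facts and Section~\ref{Sec:quoted} states the two quoted theorems. Steps 1 and 2 are prepared in Section~\ref{Sec:orbit}, which deals with a single map, and the proof of Theorem~\ref{Thm:E} is completed in Section~\ref{Sec:limit}. Section~\ref{Sec:main} deduces Theorems A--D.

\section{Background on hyperbolic measures}\label{Sec:NUH}

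If $f$ has large entropy for $r=\infty$, then it has large entropy for some finite $r$. So we assume from now on that $r<\infty$. Following \cite{Bur24}, we say that $C^r$ diffeomorphisms $f_n$ converge \emph{$C^r$-weakly} to a $C^r$ diffeomorphism $f$ if they are $C^r$-bounded and converge in the $C^1$ topology. In that case $f_n^q\to f^q$ $C^r$-weakly for every $q\in\mathbb Z$. Invariant measures are Borel probabilities, and their convergence is in the weak-$*$ topology, for which we fix a metric.

\subsection{Lyapunov exponents}

Let $\mu$ be $f$-invariant. By Oseledets' theorem, the limits
$$\lambda^\pm(x)=\pm\lim_{q\to+\infty}\frac1q\log\|D_xf^{\pm q}\|$$
exist $\mu$-almost everywhere. If $\mu$ is of saddle type, then almost every $x$ is \emph{regular} in the following sense. There is a splitting $T_xM=E^u(x)\oplus E^s(x)$ into lines such that, as $k\to+\infty$,
\begin{itemize}
\item $|D_xf^{-k}v|$ tends to $0$ for $v\in E^u(x)$ and to $\infty$ for $v\notin E^u(x)$;
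\item $|D_xf^{k}v|$ tends to $0$ for $v\in E^s(x)$ and to $\infty$ for $v\notin E^s(x)$.
\end{itemize}
Moreover $\lambda^+(\mu,f)=\int\log\|D_xf|_{E^u(x)}\|\dd\mu(x)$. The identity
$$\lambda^+(\mu,f^{-1})=\lambda^+(\mu,f)-\int\log|\det Df|\dd\mu$$
shows that convergence with exponents is unaffected when $f_n,f$ are replaced by their inverses.

Ruelle's inequality \cite{Rue78}, applied to $f$ and $f^{-1}$, shows that ergodic measures of positive entropy are of saddle type. Almost every ergodic component of an MME is an MME. Hence every MME is of saddle type when $\htop(f)>0$.

\subsection{The homoclinic relation}\label{Sec:homoclinic}

A \emph{saddle orbit} is a hyperbolic periodic orbit $P$ whose uniform probability measure $\mu_P$ is of saddle type. The stable and unstable manifolds of its points are injectively immersed $C^r$ curves, whose unions we denote by $W^s(P)$ and $W^u(P)$.

For ergodic measures $\mu,\nu$ of saddle type, write $\mu\preceq\nu$ if there are sets $A,A'$ with $\mu(A)>0$ and $\nu(A')>0$ such that the Pesin manifolds $W^u(x)$ and $W^s(y)$ have a transverse intersection point for all $x\in A$ and $y\in A'$. The measures are \emph{homoclinically related}, written $\mu\sim\nu$, if $\mu\preceq\nu$ and $\nu\preceq\mu$. This is an equivalence relation \cite[Section 2.4]{BCS22}.

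In this notation we identify a saddle orbit $P$ with $\mu_P$. Then $P\preceq Q$ says that $W^u(P)$ and $W^s(Q)$ have a transverse intersection point. For the continuations of two given saddle orbits, this is a $C^1$-open condition.

\subsection{Katok's theorem}

We use two consequences of Katok's construction of periodic orbits and horseshoes \cite{Kat80}. For the version with homoclinic relations and exponents, see \cite[Section 2]{BCS22}, and also \cite{Gel16} and \cite[Theorem 3.3]{ACW21}.

\begin{Theorem}[Katok]\label{Thm:Katok}
Let $f$ be a $C^r$ diffeomorphism of $M$, $r>1$.
\begin{enumerate}
\item[(1)] For every ergodic measure $\mu$ of saddle type, there are saddle orbits $P_k\sim\mu$ with $\mu_{P_k}\to\mu$ and $\lambda^+(\mu_{P_k},f)\to\lambda^+(\mu,f)$.
\item[(2)] If $f_n\to f$ in the $C^1$ topology, then $\liminf_n\htop(f_n)\ge\htop(f)$.
\end{enumerate}
\end{Theorem}

\section{The theorems of Buzzi--Crovisier--Sarig and of Burguet}\label{Sec:quoted}

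\subsection{Uniqueness in a homoclinic class}

\begin{Theorem}[{\cite[Corollary 3.3]{BCS22}}]\label{Thm:unique}
For a $C^r$ diffeomorphism of $M$, $r>1$, two ergodic MMEs of saddle type which are homoclinically related are equal.
\end{Theorem}

This is stated in \cite{BCS22} for MMEs related to a given saddle orbit, and Theorem~\ref{Thm:Katok}(1) provides such an orbit. Its proof is by symbolic coding and does not involve the Sard lemma.

\subsection{Convergence of exponents}

For an invariant measure $\mu$ with $\lambda^-\le0<\lambda^+$ almost everywhere, let $\widehat\mu$ be its lift to the projective tangent bundle $\mathbb PTM$ carried by the unstable Oseledets directions.

\begin{Theorem}[{\cite[Main Theorem]{Bur24}}]\label{Thm:Burguet}
Let $r>1$ and let $f_n\to f$ $C^r$-weakly. Let $\mu_n$ be ergodic and of saddle type for $f_n$, and suppose that $\widehat\mu_n$ converges to a measure $\eta$. For every $\gamma>\lambda^u(f)/r$ there is a decomposition $\eta=(1-\beta)\eta_0+\beta\widehat m$, where $\beta\in[0,1]$, $\eta_0$ is a probability measure and $m$ is $f$-invariant, such that
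$$\limsup_n h_{\mu_n}(f_n)\le\beta h_m(f)+(1-\beta)\gamma.$$
\end{Theorem}

The theorem is stated in \cite{Bur24} for $r>1$. As noted in \cite{BLY24}, the form of the underlying reparametrization lemma needed for non-integer $r$ is in \cite[Appendix]{LuY25}. We use the following consequence, which is obtained as in Burguet's Corollaries 1 and 2.

\begin{Corollary}\label{Cor:Burguet}
Let $f$ have large entropy and let $f_n\to f$ $C^r$-weakly. Suppose that $\mu_n$ is ergodic for $f_n$, that $\mu_n\to\mu$ and that $\liminf_nh_{\mu_n}(f_n)\ge\htop(f)$. Then $\mu$ is an MME of $f$ and, after discarding finitely many terms, $\mu_n\to\mu$ with exponents.
\end{Corollary}

By Theorem~\ref{Thm:Katok}(2), the entropy assumption holds whenever each $\mu_n$ is an MME of $f_n$.

\begin{proof}
The statement is invariant under inversion, so we may assume that there is a number $\gamma$ with $\lambda^u(f)/r<\gamma<\htop(f)$. For large $n$, the measure $\mu_n$ has positive entropy and so is of saddle type. Apply Theorem~\ref{Thm:Burguet} along a subsequence converging to any accumulation point $\eta$ of $(\widehat\mu_n)$. We get
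$$\htop(f)\le\beta h_m(f)+(1-\beta)\gamma.$$
Since $h_m(f)\le\htop(f)$, this forces $\beta=1$ and $h_m(f)=\htop(f)$. As $\eta$ projects to $\mu$, we have $m=\mu$ and $\eta=\widehat\mu$. So $\mu$ is an MME, hence of saddle type, and $\widehat\mu_n\to\widehat\mu$. The functions $(x,E)\mapsto\log\|D_xf_n|_E\|$ converge uniformly on $\mathbb PTM$ to the corresponding continuous function for $f$. Integrating them gives $\lambda^+(\mu_n,f_n)\to\lambda^+(\mu,f)$.
\end{proof}

\section{The reduction theorem: one periodic orbit}\label{Sec:orbit}

Embed $M$ smoothly in some $\RR^d$ and use the induced metric. This changes neither the exponents nor $\lambda_{\min}$. We regard the differential $D_xg$ of a map $g:M\to M$ as an endomorphism of $\RR^d$ which vanishes on $(T_xM)^\perp$. Its norm is unchanged.

Let $\alpha:=\min\{1,r-1\}$. In this section we fix a $C^r$ diffeomorphism $g$ and a number $H$ such that
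\begin{equation}\label{eq:H}
\|D_xg-D_yg\|\le H|x-y|^\alpha\quad\text{and}\quad\|D_xg\|\ge1/H\qquad\text{for all }x,y\in M.
\end{equation}
We define $\rho>0$ by $3H(2\rho)^\alpha=1/H$.

\subsection{The image of a flat curve}

\begin{Definition}
A $C^1$ map $\sigma:[-1,1]\to M$ is a \emph{flat curve of size} $s>0$ if
$$|\sigma'(0)|=s\quad\text{and}\quad|\sigma'(t)-\sigma'(u)|\le s|t-u|^\alpha\qquad\text{for all }t,u\in[-1,1].$$
\end{Definition}

\begin{Lemma}\label{Lem:step}
Let $\sigma$ be a flat curve of size $s\le\rho$. Put $x=\sigma(0)$, $a=|D_xg\,\sigma'(0)|/s$ and $b=\|D_xg\|$. If $0<c\le(a/2b)^{1/\alpha}$, then $\tau(t):=g(\sigma(ct))$ is a flat curve of size $cas$.
\end{Lemma}

\begin{proof}
Since $a\le b$, we have $c<1$, so $\tau$ is defined on $[-1,1]$. Also $|\tau'(0)|=cas$. Flatness gives $|\sigma'|\le2s$, and therefore $|\sigma(t)-\sigma(u)|\le2s|t-u|$. By the chain rule,
$$(g\circ\sigma)'(t)-(g\circ\sigma)'(u)=D_{\sigma(t)}g\,\big(\sigma'(t)-\sigma'(u)\big)+\big(D_{\sigma(t)}g-D_{\sigma(u)}g\big)\,\sigma'(u).$$
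By \eqref{eq:H}, the norm of this vector is at most
$$\big(b+H(2s)^\alpha\big)\,s|t-u|^\alpha+H(2s)^\alpha|t-u|^\alpha\cdot2s=\big(b+3H(2s)^\alpha\big)\,s|t-u|^\alpha.$$
Now $3H(2s)^\alpha\le1/H\le b$. Hence $|\tau'(t)-\tau'(u)|\le c^{1+\alpha}\,2bs\,|t-u|^\alpha\le cas\,|t-u|^\alpha$.
\end{proof}

\subsection{Summing along the orbit}

Let $P$ be a finite union of saddle orbits of $g$. An \emph{admissible curve} at $x\in P$ is a flat curve $\sigma$ which is a $C^1$ path in the immersed manifold $W^u(x)$ and satisfies
\begin{equation}\label{eq:back}
\sigma(0)=x,\qquad|D_xg^{-k}\sigma'(0)|\le\rho\quad\text{for all }k\ge0.
\end{equation}
Let $s(x)$ be the supremum of the sizes of the admissible curves at $x$. Taking $k=0$ shows that $s(x)\le\rho$.

We also have $s(x)>0$. Indeed, let $\omega$ be a $C^{1+\alpha}$ parametrization of $W^u(x)$ near $x=\omega(0)$, with $|\omega'(0)|=1$. The curve $t\mapsto\omega(ct)$ has speed $c$ at $0$, and its derivative has H\"older constant $O(c^{1+\alpha})$. So it is flat for small $c$. It satisfies \eqref{eq:back} for small $c$ because the backward iterates of $\omega'(0)\in E^u(x)$ are bounded.

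\begin{Lemma}\label{Lem:sum}
Put $a(x)=\|D_xg|_{E^u(x)}\|$, $b(x)=\|D_xg\|$ and $B=\{x\in P:\ s(gx)<\rho\}$. Then
$$\sum_{x\in B}\log b(x)\le\sum_{x\in P}\delta(x),\qquad\text{where}\quad\delta:=\Big(1+\frac1\alpha\Big)\log\frac ba+\frac{\log2}\alpha.$$
\end{Lemma}

\begin{proof}
Let $\varphi:=\log b-\delta$, so that $e^\varphi=a\,(a/2b)^{1/\alpha}$. Take an admissible curve $\sigma$ at $x$, of size $s$. Apply Lemma~\ref{Lem:step} with
$$c=\min\big\{(a(x)/2b(x))^{1/\alpha},\ \rho/(a(x)s)\big\}.$$
The resulting curve $\tau$ is a path in $W^u(gx)$, and it is flat of size $\min\{e^{\varphi(x)}s,\rho\}$. It is admissible at $gx$, because $c<1$ and $D_{gx}g^{-k}\tau'(0)=c\,D_xg^{-(k-1)}\sigma'(0)$ for $k\ge1$. Taking the supremum over $\sigma$ gives
$$s(gx)\ge\min\{e^{\varphi(x)}s(x),\rho\}.$$
For $x\in B$ it follows that $\log s(gx)-\log s(x)\ge\varphi(x)$. For $x\in P\setminus B$ this difference is nonnegative, since $s(gx)=\rho$. As $g$ permutes $P$,
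$$0=\sum_{x\in P}\big(\log s(gx)-\log s(x)\big)\ge\sum_{x\in B}\varphi(x)=\sum_{x\in B}\log b(x)-\sum_{x\in B}\delta(x).$$
The lemma follows because $\delta\ge0$ on $P$.
\end{proof}

\section{The reduction theorem: passing to the limit}\label{Sec:limit}

\subsection{Limits of unstable curves}

\begin{Proposition}\label{Pro:limit}
Let $f_n\to f$ $C^r$-weakly, and let $P_n$ be saddle orbits of $f_n$ such that $\mu_n:=\mu_{P_n}\to\mu$ with exponents. Let $0<\varepsilon<1$. After passing to a subsequence, there is a compact set $K$ with $\mu(K)\ge1-\varepsilon$ and the following property.

For each regular point $x\in K$ there is a $C^1$-precompact sequence of $C^1$ paths $\sigma_n:[-1,1]\to W^u(P_n)$, each of whose accumulation points $\sigma$ satisfies $\sigma(0)=x$ and $\RR\,\sigma'(0)=E^u(x)$.
\end{Proposition}

\begin{proof}
We first choose an iterate. Since $\lambda^+>0$ almost everywhere, there is $\chi>0$ with $\mu\{\lambda^+<\chi\}<\varepsilon$. The continuous functions $\ell_q(x):=\frac1q\log\|D_xf^q\|$ are uniformly bounded and converge to $\lambda^+$ almost everywhere. Write $t_+=\max\{t,0\}$ and set
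$$\Delta_q:=\int(\chi-\ell_q)_+\dd\mu+\Big(1+\frac1\alpha\Big)\Big(\int\ell_q\dd\mu-\lambda^+(\mu,f)\Big)+\frac{\log2}{\alpha q}.$$
By dominated convergence, $\Delta_q\to\int(\chi-\lambda^+)_+\dd\mu\le\chi\,\mu\{\lambda^+<\chi\}$. Fix $q$ with $\Delta_q<\chi\varepsilon$.

The maps $g_n:=f_n^q$ satisfy \eqref{eq:H} with a common $H$, so they share the same $\rho$. Let $s_n$ and $B_n$ be the function and the set that Section~\ref{Sec:orbit} associates with $(g_n,P_n)$, and put $\ell_{q,n}:=\frac1q\log\|Dg_n\|$. We have $\int\log\|Dg_n|_{E^u}\|\dd\mu_n=q\lambda^+(\mu_n,f_n)$. So Lemma~\ref{Lem:sum}, divided by $q\cdot\#P_n$, reads
$$\int_{B_n}\ell_{q,n}\dd\mu_n\le\Big(1+\frac1\alpha\Big)\Big(\int\ell_{q,n}\dd\mu_n-\lambda^+(\mu_n,f_n)\Big)+\frac{\log2}{\alpha q}.$$
Integrating the inequality $\chi\le(\chi-\ell_{q,n})_++\ell_{q,n}$ over $B_n$, we obtain
$$\chi\,\mu_n(B_n)\le\int(\chi-\ell_{q,n})_+\dd\mu_n+\Big(1+\frac1\alpha\Big)\Big(\int\ell_{q,n}\dd\mu_n-\lambda^+(\mu_n,f_n)\Big)+\frac{\log2}{\alpha q}.$$
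The right side tends to $\Delta_q$ as $n\to\infty$, because $\ell_{q,n}\to\ell_q$ uniformly and $\mu_n\to\mu$ with exponents. Thus, for large $n$, the set
$$G_n:=\{x\in P_n:\ s_n(x)=\rho\}=P_n\setminus g_n(B_n)$$
satisfies $\mu_n(G_n)>1-\varepsilon$.

Pass to a subsequence along which $G_n$ converges to a compact set $K$ in the Hausdorff metric. Any closed neighborhood of $K$ contains $G_n$ for large $n$, and so has $\mu$-measure at least $1-\varepsilon$. Hence $\mu(K)\ge1-\varepsilon$.

Let $x\in K$ be regular. Choose $x_n\in G_n$ with $x_n\to x$, and admissible curves $\sigma_n$ at $x_n$ with sizes in $[\rho/2,\rho]$. Their derivatives are uniformly bounded and uniformly H\"older, so $(\sigma_n)$ is $C^1$-precompact by the Arzel\`a--Ascoli theorem. An accumulation point $\sigma$ satisfies $\sigma(0)=x$ and $|\sigma'(0)|\ge\rho/2$. Letting $n\to\infty$ in \eqref{eq:back} for each fixed $k$ gives $|D_xf^{-qk}\sigma'(0)|\le\rho$ for all $k\ge0$. Since $x$ is regular, $\sigma'(0)\in E^u(x)$.
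\end{proof}

\subsection{Proof of Theorem~\ref{Thm:E}}

Apply Theorem~\ref{Thm:Katok}(1) to each $f_n$, with an error of at most $1/n$ in the measure and in the exponent. This gives saddle orbits $P_n\sim\mu_n$ and $Q_n\sim\nu_n$ such that $\mu_{P_n}\to\mu$ and $\mu_{Q_n}\to\nu$ with exponents. The two sequences play symmetric roles, so it suffices to prove that $P_n\preceq Q_n$ for all large $n$. If this is false, we may pass to a subsequence and assume that $P_n\preceq Q_n$ holds for no $n$.

Since $\mu$ and $\nu$ are not mutually singular, there is a nonzero positive measure $m$ with $m\le\mu$ and $m\le\nu$. Fix $0<\varepsilon<m(M)/2$. Apply Proposition~\ref{Pro:limit} to $(f_n,P_n)$ and then, along the subsequence obtained, to $(f_n^{-1},Q_n)$. The resulting compact sets $K,K'$ satisfy
$$m\big(M\setminus(K\cap K')\big)\le\mu(M\setminus K)+\nu(M\setminus K')\le2\varepsilon<m(M).$$
As $m$-almost every point is regular, $K\cap K'$ contains a regular point $x$.

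After a last extraction, we have paths $\sigma_n$ in $W^u(P_n)$ and $\tau_n$ in $W^s(Q_n)$ converging in the $C^1$ topology to paths $\sigma$ and $\tau$ with
$$\sigma(0)=\tau(0)=x,\qquad\RR\,\sigma'(0)=E^u(x),\qquad\RR\,\tau'(0)=E^s(x).$$
So $\sigma$ and $\tau$ cross transversally at interior parameters. Such a crossing persists under $C^1$-small perturbations. Hence $P_n\preceq Q_n$ for large $n$, a contradiction. \qed

\section{Proof of the main theorems}\label{Sec:main}

In this section $f$ has large entropy and $f_n\to f$ in the $C^r$ topology.

\begin{Corollary}\label{Cor:singular}
Let $\mu_n\ne\nu_n$ be ergodic MMEs of $f_n$, converging to $\mu$ and $\nu$ respectively. Then $\mu$ and $\nu$ are mutually singular MMEs of $f$.
\end{Corollary}

\begin{proof}
By Corollary~\ref{Cor:Burguet}, both limits are MMEs and both sequences converge with exponents. If the limits were not mutually singular, Theorem~\ref{Thm:E} would give $\mu_n\sim\nu_n$ for large $n$. This contradicts Theorem~\ref{Thm:unique}.
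\end{proof}

\subsection{Proof of Theorem~\ref{Thm:A}}

\emph{Existence.} The function $\lambda^u(g)=\inf_{q\ge1}\frac1q\log\sup_x\|D_xg^q\|$ is upper semicontinuous, and hence so is $\lambda_{\min}$. By Theorem~\ref{Thm:Katok}(2), every $g$ close to $f$ therefore has large entropy. For such a $g$, choose a convergent sequence of ergodic measures whose entropies tend to $\htop(g)$. Its limit is an MME by Corollary~\ref{Cor:Burguet}, so $N_g\ge1$.

\emph{Finiteness.} If $N_f$ were infinite, there would be a sequence of distinct ergodic MMEs $\mu_n$ of $f$ converging to some $\mu$. Corollary~\ref{Cor:singular}, with $f_n=f$ and $\nu_n=\mu_{n+1}$, would make $\mu$ singular with respect to itself. So $N_f<\infty$, and every MME of $f$ is a convex combination of the $N_f$ ergodic ones.

\emph{Semicontinuity.} Suppose that $f_n\to f$ and that each $f_n$ has at least $k$ ergodic MMEs. Select $k$ of them for each $n$ and pass to a subsequence along which all $k$ converge. By Corollary~\ref{Cor:singular}, the limits are pairwise mutually singular MMEs of $f$. No two of them share an ergodic component, so $k\le N_f$. Hence no sequence $f_n\to f$ satisfies $N_{f_n}>N_f$ for all $n$. \qed

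\subsection{Proof of Theorem~\ref{Thm:B}}

Suppose that $N_{f_n}=N_f$ for large $n$, and let $\nu$ be an ergodic MME of $f$. We must show that the distance $d_n$ from $\nu$ to the set of ergodic MMEs of $f_n$ tends to $0$. Otherwise there is a subsequence along which $d_n$ is bounded away from $0$ and the $N_f$ ergodic MMEs of $f_n$ all converge. By Corollary~\ref{Cor:singular}, the limits are $N_f$ pairwise mutually singular convex combinations of the $N_f$ ergodic MMEs of $f$. So they are exactly these ergodic MMEs. One of them is $\nu$, a contradiction.

Conversely, if the $N_f$ ergodic MMEs of $f$ are all limits of ergodic MMEs of $f_n$, then the approximating measures are distinct for large $n$. Thus $N_{f_n}\ge N_f$, and Theorem~\ref{Thm:A} gives equality. \qed

\subsection{Proof of Theorem~\ref{Thm:C}}

Pass to a subsequence with $\mu_n\to\mu$. By Corollary~\ref{Cor:Burguet}, $\mu$ is an MME. Let $\nu$ and $\nu'$ be ergodic MMEs of $f$ with positive weight in $\mu$. By Theorem~\ref{Thm:B}, they are limits of ergodic MMEs $\nu_n$ and $\nu_n'$ of $f_n$. All three sequences converge with exponents by Corollary~\ref{Cor:Burguet}, so Theorem~\ref{Thm:E} gives $\nu_n\sim\mu_n\sim\nu_n'$ for large $n$. By Theorem~\ref{Thm:unique}, $\nu_n=\nu_n'$. Hence $\nu=\nu'$, and $\mu$ is ergodic. \qed

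\subsection{Proof of Theorem~\ref{Thm:D}}

By Corollary~\ref{Cor:Burguet}, $\mu$ is an MME and $\mu_n\to\mu$ with exponents. By Theorem~\ref{Thm:A}, $\mu$ is a finite convex combination of ergodic MMEs, and these are of saddle type. Let $\nu$ be one with positive weight, and let $O\sim\nu$.

Theorem~\ref{Thm:Katok}(1) gives saddle orbits $R_k\sim O$ of $f$ with $\mu_{R_k}\to\nu$ and $\lambda^+(\mu_{R_k},f)\to\lambda^+(\nu,f)$. Fix $k$. For large $n$, the continuation $R_{k,n}$ of $R_k$ for $f_n$ is defined and satisfies $R_{k,n}\sim O_n$. As $n\to\infty$, its measure and its exponent converge to those of $R_k$.

So if $k(n)\to\infty$ slowly enough, the orbits $Q_n:=R_{k(n),n}$ satisfy $Q_n\sim O_n$ for large $n$, and $\mu_{Q_n}\to\nu$ with exponents. The measures $\mu$ and $\nu$ are not mutually singular. By Theorem~\ref{Thm:E}, $\mu_n\sim Q_n\sim O_n$ for all large $n$. \qed

\end{document}
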